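\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,slashed}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\pa}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\epsilon}
\newcommand{\Ups}{\Upsilon}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Op}{\operatorname{Op}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\bfa}{\mathbf a}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bp}{\mathbf p}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
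\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\slg}{\slashed g}
\newcommand{\sln}{\slashed\nabla}

\begin{document}

\title[Stability of Kerr--Newman--de~Sitter by shooting]{A short proof of the non-linear stability of slowly rotating Kerr--Newman--de~Sitter black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 83C57, Secondary 83C22, 35B40}

\begin{abstract}
We give a new proof of Hintz's theorem that small perturbations of a non-degenerate Reissner--Nordstr\"om--de~Sitter black hole settle down, at an exponential rate, to a slowly rotating Kerr--Newman--de~Sitter solution. A finite-dimensional shooting argument selects the final parameters and the gauge; neither constraint damping nor Nash--Moser iteration is used. The high frequency analysis rests on one polynomial bound for polarizations along null geodesics, and mode stability on three scalar identities which we derive by hand. The data need to be close in $H^{13}$, and no earlier estimate for waves on black holes is assumed.
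\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix $\Lambda>0$. The Einstein--Maxwell equations for a metric $g$ of signature $(-,+,+,+)$ and a 2-form $F$ are
\begin{equation}\label{EqEM}
 \Ric(g)-\Lambda g=2T,\qquad dF=0,\qquad \nabla^\mu F_{\mu\nu}=0,
\end{equation}
where $T_{\mu\nu}=F_{\mu\lambda}F_\nu{}^\lambda-\frac14g_{\mu\nu}F_{\kappa\lambda}F^{\kappa\lambda}$. Their initial data $(\mathbf h,\mathbf k,\mathbf E,\mathbf B)$ are the induced metric, second fundamental form, electric field and magnetic field of a spacelike hypersurface. These must satisfy the constraint equations.

The Kerr--Newman--de~Sitter (KNdS) solutions $(g_b,F_b)$, recalled in \S\ref{SecKNdS}, are labelled by $b=(M,\bfa,Q_e,Q_m)\in\R^6$. For $\bfa=0$ they are the Reissner--Nordstr\"om--de~Sitter (RNdS) solutions, with metric
\[
 -\mu\,d\tilde t^2+\mu^{-1}dr^2+r^2\slg,\qquad
 \mu=1-\frac{2M}r+\frac{Q^2}{r^2}-\frac{\Lambda r^2}3,\quad Q^2=Q_e^2+Q_m^2 .
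\]
Such a solution is \emph{non-degenerate} if the two largest positive roots $r_-<r_+$ of $\mu$ are simple, and $r^{-2}\mu$ has exactly one critical point $r_P$ between them, with non-zero second derivative.

\subsection{Statement of the main result}

Fix non-degenerate RNdS parameters $b_0$. Let $t$ be a time function which is regular across both future horizons: $dt=d\tilde t-f(r)\mu^{-1}dr$ with $f$ smooth, $f(r_\pm)=\pm1$ and $(1-f^2)/\mu>0$. As in \cite{H18}, take $r_<<r_-$ and $r_>>r_+$ close to $r_\pm$, and set
\[
 Y=[r_<,r_>]\times\Sph^2,\qquad \Omega=[0,\infty)_t\times Y,\qquad \Sigma_0=\{0\}\times Y .
\]

\begin{thm}\label{ThmMain}
There are $\alpha,\delta_0,C>0$, depending only on this background, with the following property. Let $(\mathbf h,\mathbf k,\mathbf E,\mathbf B)$ be smooth data on $\Sigma_0$ which satisfy the constraints, and whose distance $\delta$ in $H^{13}$ from the data of $(g_{b_0},F_{b_0})$ is at most $\delta_0$. Then there exist $b$ with $|b-b_0|\leq C\delta$ and a smooth solution $(g,F)$ of \eqref{EqEM} on $\Omega$ with these data, such that for every multi-index $\beta$
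\[
 |\pa^\beta(g-g_b)|+|\pa^\beta(F-F_b)|\leq C_\beta e^{-\alpha t/2}.
\]
If $b_0$ and the data have no magnetic charge, then $F=dA$, and $A-A_b$ decays in the same way. In this case $(g,A)$ satisfies a generalized wave and Lorenz gauge whose source lies in a fixed finite-dimensional subspace of $C_c^\infty(\Omega)$.
\end{thm}

This is the main theorem of Hintz \cite{H18}, with $H^{13}$ in place of $H^{21}$. There is no symmetry assumption, and the charge need not be small.

\subsection{Earlier work}

The proof in \cite{H18}, the only previous one that we know of, extends the work of Hintz--Vasy \cite{HV18} on Kerr--de~Sitter. It combines constraint damping, resolvent estimates of Vasy \cite{V13} and Dyatlov \cite{D16}, tame estimates for operators with non-smooth coefficients, and Nash--Moser iteration. It also needs explicit matrix computations at the photon sphere and the horizons, and a computer-assisted mode analysis following Kodama--Ishibashi \cite{KI04}. In vacuum, Fang \cite{F21,F22} removed constraint damping and Nash--Moser iteration by a bootstrap with a last slice argument. Hintz--Petersen--Vasy \cite{HPV25} treated large angular momenta in vacuum, assuming mode stability.

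We borrow several ideas. Finite-dimensional gauge sources come from \cite{HV18}. Playing decay of a low norm against slow growth of a high norm is the scheme of \cite{F21}. The shooting argument is Wa\.zewski's principle \cite{W47}, in the form familiar from soliton theory \cite{CMM11}; a topological argument also selects the data in \cite{DHRT21}. Our treatment of trapping is Dyatlov's defect measure argument \cite{D16}, and the horizons are controlled by the red-shift \cite{DR09,V13}. For resonances as eigenvalues of a generator, see \cite{W15}. The triangular structure of parallel transport at the trapped set was exploited in \cite{H17,H24,HPV25}. The mode analysis uses the formalism of Gerlach--Sengupta \cite{GS79} and the Zerilli 1-form of \cite{ST01,COS13}; see \cite{MS03} for charged backgrounds. Its master equations are equivalent to those of \cite{M74,C83,KI04}.

\subsection{Strategy of the proof}

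There are three simplifications.

\emph{Shooting} (\S\ref{SecNL}). The linearized gauge-fixed equation has a finite-dimensional space $\cE$ of non-decaying solutions. Those which satisfy the gauge condition form a subspace $\cK$, and each of them can be produced by changing $b$ and the gauge during $0\leq t\leq1$. The other modes need not be damped: the true solution obeys the gauge condition, so its component in $\cE$ stays close to $\cK$. Brouwer's theorem then gives one choice of $b$ and gauge for which the solution decays.

\emph{Polarizations} (\S\ref{SecHF}). Along every null geodesic, the transport equation for amplitudes is triangular and has a conserved quantity on each diagonal block. The resulting polynomial bound gives both the spectral gap and the slow growth of high norms for the quasilinear equation.

\emph{Modes} (\S\ref{SecMS}). In suitable variables the even parity equations become the three identities \eqref{EqThree}, which decouple by constant linear combinations. Zero frequency needs no separate derivation.

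We use only standard tools: local theory for wave equations, pseudodifferential calculus, semi-Fredholm theory, and the classical form of the linearized Ricci tensor in spherical symmetry. The microlocal facts are stated in \S\ref{SubsecMeas}.

\subsection{Notation}

We regard $Y$ as a shell in $\R^3$ and identify tensors with their Cartesian components. Bold letters denote Cauchy data, $\bu=(u,\pa_tu)$, and $\|\cdot\|_s$ is the norm of $\cH^s=H^s(Y)\times H^{s-1}(Y)$. Norms written $\|\cdot\|_{H^s}$ are taken in spacetime. All orders $s$ are integers.

\section{The gauge-fixed Einstein--Maxwell equations}\label{SecGauge}

The map $F\mapsto\cos\vartheta\,F+\sin\vartheta\,{\star F}$ preserves \eqref{EqEM} and the KNdS family. It rotates $(\mathbf E,\mathbf B)$ and $(Q_e,Q_m)$. One such rotation removes the magnetic charge of $b_0$, and a second removes that of the data. The second angle is $O(\delta)$ if $Q\neq0$, while for $Q=0$ all rotations fix the background. So the distance remains $O(\delta)$. From now on $b=(M,\bfa,Q)$, $F=dA$, $\Phi=(g,A)$, $\Phi_b=(g_b,A_b)$ and $\Phi_0=\Phi_{b_0}$.

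Given a reference pair $\bar\Phi=(\bar g,\bar A)$ and a source $\theta$, define
\[
 \Ups(\Phi;\bar\Phi)=\Bigl(g_{\mu\nu}g^{\kappa\lambda}\bigl(\Gamma(g)-\Gamma(\bar g)\bigr)^\nu_{\kappa\lambda},\ g^{\mu\nu}\bar\nabla_\mu(A-\bar A)_\nu\Bigr),
\]
and write $\Ups(\Phi;\bar\Phi)-\theta=(Z^E,Z^M)$. We will solve
\begin{equation}\label{EqFixed}
 -2\bigl(\Ric(g)-\Lambda g-2T-\nabla_{(\mu}Z^E_{\nu)}\bigr)=0,\qquad \nabla^\mu F_{\mu\nu}+\pa_\nu Z^M=0 .
\end{equation}
This is a quasilinear wave system with principal part $g^{\mu\nu}\pa_\mu\pa_\nu\Phi$.

\begin{lemma}\label{LemData}
There are smooth Cauchy data, within $O(\delta)$ of those of $\Phi_0$ in $\cH^{13}$, with the following property. Whenever $\bar\Phi=\Phi_0$ and $\theta=0$ near $\Sigma_0$, the solution of \eqref{EqFixed} with these Cauchy data induces $(\mathbf h,\mathbf k,\mathbf E,\mathbf B)$ and satisfies $\Ups(\Phi;\bar\Phi)=\theta$. It therefore solves \eqref{EqEM}.
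\end{lemma}

\begin{proof}
This is the classical construction \cite[Chapter VI]{CB09}. The 2-form $\star_{\mathbf h}\mathbf B$ is closed and has zero flux. Integrating it in $r$, and adding a primitive of its pullback to $\{r=r_<\}$, gives a primitive of size $O(\delta)$ in $H^{13}$. Take this for the spatial part of $A$. Take the lapse, the shift and $A(\pa_t)$ from $\Phi_0$. Then $\mathbf k$ and $\mathbf E$ determine $\pa_tg_{ij}$ and $\pa_tA_i$, and $\Ups=0$ determines the remaining time derivatives.

The constraints and \eqref{EqFixed} now give $\pa_tZ^E=0$ and $\pa_tZ^M=0$ on $\Sigma_0$. The divergence of the second equation is $\Box Z^M=0$, so $Z^M=0$ and hence $\nabla^\mu T_{\mu\nu}=0$. The Bianchi identity then gives a homogeneous wave equation for $Z^E$.
\end{proof}

For $\bar\Phi=\Phi_b$, $\theta=0$ and $\Phi=\Phi_b+u$, the system reads
\begin{equation}\label{EqU}
 L_bu+\gamma^{\mu\nu}\pa_\mu\pa_\nu u=q(u,\pa u),\qquad \gamma=g^{-1}-g_b^{-1},
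\end{equation}
where $q$ is smooth, independent of $t$, and vanishes to second order at $0$. Up to terms of order zero, the components of $L_b(h,a)$ are
\begin{equation}\label{EqL}
\begin{gathered}
 \Box h_{\mu\nu}+4F_\mu{}^\lambda(da)_{\nu\lambda}+4F_\nu{}^\lambda(da)_{\mu\lambda}-2g_{\mu\nu}F^{\kappa\lambda}(da)_{\kappa\lambda},\\
 \Box a_\nu-F_{\lambda\nu}\bigl(\nabla_\mu h^{\mu\lambda}-\tfrac12\nabla^\lambda\tr h\bigr)-F^{\mu\lambda}\nabla_\mu h_{\nu\lambda},
\end{gathered}
\end{equation}
with $g=g_b$ and $F=F_b$. Let $\Ups'$ be the linearization of $\Ups(\cdot\,;\Phi_0)$ at $\Phi_0$. The divergence argument above linearizes. Thus if $L_{b_0}u=0$ and the Cauchy data of $\Ups'u$ vanish at one time, then $\Ups'u=0$ at all later times, and $u$ solves the linearization of \eqref{EqEM} there.

\section{Kerr--Newman--de~Sitter black holes}\label{SecKNdS}

\subsection{The family of solutions}

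For $\omega\in\Sph^2$ put $a=|\bfa|$ and
\begin{gather*}
 \Xi=1+\tfrac\Lambda3a^2,\qquad \kappa=1+\tfrac\Lambda3(\bfa\cdot\omega)^2,\qquad \varrho^2=r^2+(\bfa\cdot\omega)^2,\\
 \Delta=(r^2+a^2)\bigl(1-\tfrac\Lambda3r^2\bigr)-2Mr+\Xi^2Q^2 .
\end{gather*}
For $b$ near $b_0$, the roots $r_\pm$ continue to simple roots $r_{b,\pm}$ of $\Delta$. Add an affine function to $f$ so that $f(r_{b,\pm})=\pm1$. Then $(1-f^2)/\Delta$ is positive and smooth in $(b,r)$. Starting from Boyer--Lindquist coordinates $(\tilde t,r,\theta,\tilde\phi)$ with axis $\bfa$, set
\[
 dt=d\tilde t-\Xi(r^2+a^2)f\Delta^{-1}dr,\qquad d\phi=d\tilde\phi-\Xi af\Delta^{-1}dr .
\]
The potential is $A_b=-Qr\varrho^{-2}(dt-a\sin^2\theta\,d\phi)$. On covectors $\zeta=\sigma\,dt+\xi\,dr+\eta$, with $\eta\in T^*\Sph^2$, the dual metric is given by
\begin{equation}\label{Eqp}
 p:=\varrho^2g_b^{-1}(\zeta,\zeta)=\Delta\xi^2-2fP\xi-\frac{1-f^2}\Delta P^2+\cC .
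\end{equation}
Here $J=\eta(\bfa\times\omega)$, $P=\Xi((r^2+a^2)\sigma+J)$, and
\[
 \cC=\kappa|\eta|^2+\kappa^{-1}\bigl(\tfrac\Lambda3(\Xi+\kappa)J^2+2\Xi^2J\sigma+\Xi^2|\bfa\times\omega|^2\sigma^2\bigr)
\]
is Carter's constant. These formulas show that $\Phi_b$ is smooth in $b$. The functions $\sigma,J,\cC$ Poisson commute with each other and with $r,\xi,p$. (Other choices of regular coordinates differ by $r$-dependent shifts of $t$ and $\phi$. Such shifts can be switched on away from $\Sigma_0$, so the decay statement of Theorem~\ref{ThmMain} does not depend on the choice.)

We take $r_<,r_>$ so close to $r_\pm$ that, for $b=b_0$, the only critical point of $r^{-2}\mu$ on $[r_<,r_>]$ is $r_P$, the only roots of $\mu$ are $r_\pm$, and
\begin{equation}\label{EqPos}
 6M-4Q^2/r>0\quad\text{on }[r_<,r_>].
\end{equation}
The last condition can be met because this function is non-decreasing and equals $r(2+r\mu'-2\mu)$, which is positive at $r_-$.

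\subsection{Local theory}\label{SubsecLocal}

Beyond the horizons $dr$ is timelike, and future causal curves move outwards. No boundary conditions are therefore needed on $\pa Y$. Moreover there are $T_0>0$ and a closed shell $Y_1$ in the interior of $Y$ such that past causal curves enter $Y_1$ within time $T_0$ and never leave it. This persists for nearby metrics.

We use the following standard consequences of energy and Moser estimates. Smooth solutions of \eqref{EqFixed} depend continuously on parameters, and continue as long as they are close to $\Phi_0$ in $\cH^4$. Solutions of \eqref{EqU} which are small in $\cH^4$ obey, for $s\geq4$ and bounded $t'-t\geq0$,
\begin{equation}\label{EqEnergy}
 \|\bu(t')\|_s+\|u\|_{H^s([t,t']\times Y)}\leq C\|\bu(t)\|_s .
\end{equation}
If $t'-t\geq T_0$, then $\|\bu(t')\|_s$ is bounded by the norm of $\bu(t)$ on $Y_1$ alone. For $L_b$ the same holds for all $s\geq1$, with $\|L_bu\|_{H^{s-1}}$ added on the right.

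\subsection{Null geodesics}

Let $\rho=|\zeta|$ be the Euclidean length and $H_p$ the Hamilton vector field. On future null covectors $H_pt\simeq\rho$, so we may parametrize geodesics by $t$. Let $\Psi_{-T}$ be the flow by time $T$ into the past. It acts on the compact space $\cN$ of future null rays over $\R\times Y$, modulo translations in $t$. The quantity $m=(\sigma^2+\cC)^{1/2}\simeq|\sigma|+|\eta|$ is conserved.

\begin{lemma}\label{LemRed}
There are $C_0,c>0$ such that, for $b$ near $b_0$, we have $\frac d{dt}\log|\xi|\leq-c$ on the closure of $\cR=\{|\xi|>C_0m\}\subset\cN$. Consequently $\rho(t_2)\leq C\rho(t_1)$ for $t_1\leq t_2$ on every future null geodesic.
\end{lemma}

\begin{proof}
On $\overline\cR$ the equation $p=0$ gives $\Delta=O(C_0^{-1})$, so $r$ is close to a horizon. There $f\Delta'<0$. Now use $H_p\xi=-\Delta'\xi^2+O(m|\xi|)$ and $H_pt=-2f\Xi(r^2+a^2)\xi+O(m)$. It follows that $|\xi(t_2)|\leq\max(C_0m,|\xi(t_1)|)$.
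\end{proof}

Fix a small $c_0>0$ and a thin conic neighbourhood $O_P$ of the future null covectors over $|r-r_P|<c_0$. On $O_P$ we have $|\sigma|\simeq\rho$ and $J/\sigma=O(a)$. Hence $V=P^2/\Delta$, as a function of $r$, has a non-degenerate minimum $V_0(\sigma,J)$ near $r_P$. Write $V-V_0=x^2$, where $x(r,\sigma,J)$ is smooth and $\pa_rx>0$, and set
\[
 \varphi_\pm=\Delta^{-1/2}(\Delta\xi-fP)\mp x,\qquad c_*=\{\varphi_+,\varphi_-\}=2\Delta^{1/2}\pa_rx>0 .
\]
These functions are homogeneous of degree $1$ and smooth in $b$. Since $p=\varphi_+\varphi_-+\cC-V_0$, and $\cC-V_0$ commutes with $\varphi_\pm$,
\begin{equation}\label{EqPhi}
 H_p\varphi_\pm=\mp c_*\varphi_\pm .
\end{equation}

\begin{lemma}\label{LemGamma}
Let $b=b_0$, and let $\Gamma^u\subset\cN$ be the closed set of rays whose past avoids $\cR$. On $\Gamma^u$, the radius tends monotonically to $r_P$ in the past. On $\Psi_{-T}\Gamma^u$ we have $|r-r_P|+|\varphi_-/\sigma|\leq Ce^{-cT}$ for large $T$.
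\end{lemma}

\begin{proof}
On such a geodesic $\rho\simeq m$, so $t$ is comparable to the parameter of $H_p$. We have $(H_pr)^2=4G(r)$ and $H_p^2r=2G'(r)$, where $G=r^4(\sigma^2-r^{-2}\mu|\eta|^2)$. Since $r^{-2}\mu$ has no interior local minimum, $G$ is never positive between two of its roots. So $r$ turns at most once, and converges in the past to a double root of $G$. This root is $r_P$, and $G>0$ elsewhere. Thus $r$ is monotone and reaches $O_P$ in bounded time. There $\varphi_+\to0$ in the past, which by \eqref{EqPhi} forces $\varphi_+=0$. Finally $\varphi_-=2x\simeq|\sigma|(r-r_P)$ decays by \eqref{EqPhi}.
\end{proof}

\section{Mode stability}\label{SecMS}

In this section $b=b_0$. Call a field \emph{non-decaying} if it is a finite sum of terms $t^je^{\lambda t}u$, with $u\in C^\infty(Y)$ and $\Re\lambda\geq0$. Linear maps which commute with $\pa_t$ preserve this property. Write $\Phi'(b')$ for the derivative of $\Phi_b$ in the direction $b'$. The \emph{pure gauge} solutions are $\cG(X,\psi)=(\mathcal L_Xg,\iota_XF+d\psi)$.

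\begin{thm}\label{ThmMS}
Let $(\dot g,\dot A)$ be a non-decaying solution of the linearization of \eqref{EqEM} which involves finitely many spherical harmonics. Then it equals $\Phi'(b')+\cG(X,\psi)$ on $\Omega$, for some $b'$ and smooth $X,\psi$.
\end{thm}

Write $g=\hat g+r^2\slg$. For the rest of the section $\nabla,\dv,\Box,\tr$ and the indices $a,b,c$ refer to the two-dimensional metric $\hat g$, and $A,B$ are spherical indices. With $\varsigma=(1-f^2)/\mu$, the dual of $\hat g$ is $-\varsigma\pa_t^2-2f\pa_t\pa_r+\mu\pa_r^2$. Put $\varepsilon=dr\wedge dt$, $e=Q/r^2$ and $R=\nabla r$. Then
\[
 F=e\varepsilon,\qquad Rr=\mu,\qquad \nabla dr=\tfrac12\mu'\hat g .
\]
The equations decouple by harmonic and by parity. So we fix a spherical harmonic $S$ of degree $l$, with eigenvalue $l(l+1)=n+2$.

\begin{lemma}\label{LemODE}
Let $\mathsf P(r),\mathsf W(r)$ be smooth positive definite symmetric matrices on $[r_<,r_>]$. A non-decaying solution $u(t,r)$ of $\dv(\mathsf P\,du)=\mathsf Wu$ vanishes.
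\end{lemma}

\begin{proof}
It suffices to treat $e^{\lambda t}u(r)$, for which
\[
 (\mu\mathsf Pu')'-\lambda f\mathsf Pu'-\lambda(f\mathsf Pu)'-\lambda^2\varsigma\mathsf Pu=\mathsf Wu .
\]
Pair with $\lambda u$, integrate over $[r_-,r_+]$ and take the real part:
\[
 \Re\lambda\int\bigl(\mu|u'|_{\mathsf P}^2+|\lambda|^2\varsigma|u|^2_{\mathsf P}+|u|^2_{\mathsf W}\bigr)dr+|\lambda|^2\sum_\pm|u(r_\pm)|_{\mathsf P}^2=0 .
\]
If $\Re\lambda>0$, then $u=0$ on $[r_-,r_+]$. For $\lambda=0$, pairing with $u$ gives the same. For imaginary $\lambda\neq0$ we get $u(r_\pm)=0$. The $j$-th Taylor coefficient at $r_\pm$ is then determined by the earlier ones, because $j(j\mu'-2\lambda f)\neq0$ for $j\geq1$. In all cases $u$ vanishes to infinite order at the regular singular points $r_\pm$. By Gronwall's inequality it vanishes on both sides of them.
\end{proof}

\subsection{Even parity: the equations}

A gauge transformation which commutes with $\pa_t$ brings the perturbation to the Regge--Wheeler form
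\[
 \dot g=hS+r^2KS\slg,\qquad \dot A=NS ,
\]
where $h,K,N$ are a symmetric 2-tensor, a function and a 1-form in $(t,r)$. For a spherically symmetric metric with area radius $r$,
\[
 \Ric_{ab}=(\text{Gauss curvature})\,\hat g_{ab}-2r^{-1}\nabla_a\nabla_br,\qquad \Ric_{AB}=(1-\tfrac12\Box r^2)\slg_{AB}.
\]
The linearized Ricci tensor is $S$ times the variation of these expressions, plus the following terms with angular derivatives \cite{GS79,COS13}:
\begin{gather*}
 ab:\ \frac{n+2}{2r^2}\,hS,\qquad\qquad AB:\ \frac{n+2}2KS\slg-\frac12(\tr h)\sln\sln S,\\
 aA:\ \tfrac12\bigl(\dv h-dK-r\,d(r^{-1}\tr h)\bigr)_a\,\pa_AS .
\end{gather*}
For $l\geq2$ the trace-free $AB$ equation gives $\tr h=0$. For $l\leq1$ we will impose this as a gauge condition. So assume $\tr h=0$, and let $l\geq1$ for now.

Define $\phi$ by writing the perturbed field, to first order, as $F_{ab}=E\varepsilon_{ab}$ with $r^2(1+KS)E=Q+(n+2)\phi S$. Maxwell's equation $\nabla_\mu F^{\mu a}=0$ says that $N^a=\varepsilon^{ba}\nabla_b\phi$. Hence $dN=(\Box\phi)\varepsilon$, that is,
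\begin{equation}\label{EqMax}
 r^2\Box\phi-(n+2)\phi=-QK .
\end{equation}
To first order, $T_{ab}$ is pure trace, $2T_{AB}=E^2g_{AB}$ and $T_{aA}=-e\nabla_a\phi\,\pa_AS$.

Put $w=h(R,\cdot)$ and $D=\dv h$, and let ${}^\circ$ denote the symmetric trace-free part. In two dimensions $\tr h=0$ implies $\nabla_ch_{ab}-\nabla_ah_{bc}=\hat g_{bc}D_a-\hat g_{ab}D_c$. Therefore
\begin{equation}\label{Eqw}
 dw=dr\wedge D,\qquad \dv w=D(R),
\end{equation}
and the trace-free Hessian of the area radius has variation $\frac12[\nabla d(rK)-\nabla w+dr\otimes D]^\circ-\frac14\mu'h$. The $aA$, trace-free $ab$, and $AB$ equations are now
\begin{gather}
 D=dK-4e\,d\phi,\label{EqE1}\\
 [\nabla d(rK)-\nabla w+dr\otimes D]^\circ=\frac{r\mu'+n+2}{2r}\,h,\label{EqE2}\\
 \dv(rw)-\tfrac12\Box(r^2K)+\tfrac{n+2}2K=(\Lambda r^2-Qe)K+2(n+2)e\phi .\label{EqE3}
\end{gather}
We will contract with $R$ using two identities, valid for any 1-form $Z$:
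\begin{equation}\label{EqContr}
\begin{split}
 [\nabla Z]^\circ(\cdot,R)&=d(Z(R))-\tfrac12\mu'Z-\tfrac12dZ(\cdot,R)-\tfrac12(\dv Z)dr,\\
 [dr\otimes Z]^\circ(\cdot,R)&=\tfrac12\mu Z .
\end{split}
\end{equation}

\subsection{Even parity: three identities}

Let $Z=w-r\,dK$ be the Zerilli 1-form, and set
\[
 H=n+2+r\mu'-2\mu=n+\frac{6M}r-\frac{4Q^2}{r^2},\qquad (rH)'=n+4Qe .
\]
By \eqref{EqPos}, $H>0$. Equations \eqref{Eqw} and \eqref{EqE1} give
\[
 dZ=-4e\,dr\wedge d\phi,\qquad \dv Z=-r\Box K-4eR\phi .
\]
Expand \eqref{EqE3} using $\mu+r\mu'=1-\Lambda r^2-Qe$, and eliminate $\Box K$ with the last formula. The result is
\begin{equation}\label{EqDiv}
 r\dv Z+2Z(R)-4reR\phi+(rH)'K=4(n+2)e\phi .
\end{equation}
Equation \eqref{EqE2} becomes
\[
 [\nabla Z-2\,dr\otimes dK+4e\,dr\otimes d\phi]^\circ+\frac{r\mu'+n+2}{2r}\,h=0 .
\]
Contracting it with $2rR$ gives
\[
 2r\,d(Z(R))+(n+2)Z+rH\,dK+(4reR\phi-r\dv Z)\,dr=0 .
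\]
By \eqref{EqDiv}, this says $d\bigl(2rZ(R)+rHK\bigr)+(n+2)(Z-4e\phi\,dr)=0$. Hence the function $z$ defined by
\begin{equation}\label{Eqz}
 (n+2)(z+4Q\phi/r)=-2rZ(R)-rHK
\end{equation}
satisfies
\begin{equation}\label{EqZ}
 Z=dz+4Qr^{-1}d\phi .
\end{equation}
Introduce $D_1=r^2\Box-(n+2)$ and $D_2=r\Box+2R$. Then
\begin{equation}\label{EqThree}
 D_1\phi=-QK,\qquad D_2z=-nK,\qquad D_1z-4QD_2\phi=6MK .
\end{equation}
The first identity is \eqref{EqMax}. For the second, insert \eqref{EqZ} in \eqref{EqDiv}; the terms containing $e$ cancel by \eqref{EqMax}. For the third, insert \eqref{EqZ} in \eqref{Eqz}, and use the first two in the form $(n+2)\phi-QK=r^2\Box\phi$ and $2rRz+nrK=-r^2\Box z$.

Let $\beta=3M+\sqrt{9M^2+4nQ^2}$, so that $\beta^2=6M\beta+4nQ^2$. Put
\[
 u_1=\beta z-4nQ\phi,\qquad u_2=Qz+\beta\phi .
\]
Then \eqref{EqThree} gives at once
\[
 (nD_1+\beta D_2)u_1=0,\qquad (\beta D_1-4Q^2D_2)u_2=0 .
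\]
With $\varpi=c_1+c_2/r$, an equation $(c_1D_1+c_2D_2)u=0$ is the same as
\[
 \dv(\varpi^{-2}du)=c_1(n+2)r^{-2}\varpi^{-3}u .
\]
In both cases $\varpi>0$, by \eqref{EqPos} and $\beta\geq6M$. So Lemma~\ref{LemODE} applies to $u_2$, and also to $u_1$ if $n>0$.

If $z=\phi=0$, then $N=0$ and $Z=0$, and $K=0$ by \eqref{Eqz}. Thus $w=0$, and $h=0$ because $\mu h=2[dr\otimes w]^\circ$. This proves Theorem~\ref{ThmMS} for even perturbations with $l\geq2$.

\subsection{Even parity with $l=1$}

Here $n=0$ and $\beta=6M$. For any $y(t,r)$, the vector field $X=-r^2S\nabla y+y\sln S$ gives a pure gauge solution in Regge--Wheeler form, with
\[
 h_{ab}=-2\nabla_{(a}(r^2\nabla_{b)}y),\qquad \tr h=-2rD_2y,\qquad K=-2rRy-2y .
\]
We can therefore arrange $\tr h=0$ by solving a wave equation for $y$. The remaining freedom is $D_2y=0$. For such $y$ one finds $\phi=-Qy$ and $Z=rH\,dy$, hence $z=6My$ and $u_2=0$.

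So $u_2$ does not depend on the choice made. It depends linearly on the original perturbation, in a way which commutes with $\pa_t$. It is therefore non-decaying, and vanishes. By \eqref{EqThree}, $D_2z=0$. Subtracting the gauge solution with $y=z/6M$ makes $z=0$, and then $\phi=0$.

\subsection{Spherically symmetric perturbations}

Arrange $K=0$ with a multiple of $\pa_r$, and then $\tr h=0$ with a multiple of $\pa_t$. Maxwell's equation says that the variation $\dot Q$ of $r^2E$ is constant. Equations \eqref{EqE2} and \eqref{EqE3} hold with $n+2=0$, except that $(n+2)\phi$ is replaced by $\dot Q$. By \eqref{Eqw} and \eqref{EqContr} they give
\[
 d(w(R))=D(R)\,dr,\qquad w(R)+rD(R)=2e\dot Q .
\]
Hence $w(R)=2\dot M/r-2e\dot Q$ for a constant $\dot M$. The solution $\Phi'(\dot M,0,\dot Q)$ is in the same gauge and has the same $w(R)$. After subtracting it, $\dot Q=w(R)=D(R)=0$.

The trace-free tensors with $h(R,R)=0$ form a line bundle, so $h=y\,(dr\otimes\pa_t^\flat+\pa_t^\flat\otimes dr)$ for a function $y$. Then $0=\dv w=\mu\,\pa_ty$, so $y=y(r)$. Thus $\dot g=\mathcal L_Xg$ for $X=(\int y\,dr)\pa_t$. Since $\dot A$ and $\iota_XF$ are both closed, the perturbation is pure gauge.

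\subsection{Odd parity}

Let $\mathsf X$ be the Hodge dual of $dS$ on $\Sph^2$. In the Regge--Wheeler gauge, $\dot g_{aA}=r^2y_a\mathsf X_A$ and $\dot A=\chi\mathsf X$, and all other components vanish. Write $dy=r^{-4}(v-4Q\chi)\varepsilon$. The variation of $2T_{aA}$ is $e^2\dot g_{aA}-2e\varepsilon_{ab}\nabla^b\chi\,\mathsf X_A$. That of $\Ric_{aA}$ is \cite{GS79,COS13}
\[
 (\Lambda+e^2)\dot g_{aA}+\tfrac12\bigl(r^{-2}\nabla^b(r^4(dy)_{ab})+ny_a\bigr)\mathsf X_A .
\]
The $aA$ equation and Maxwell's equation are thus
\begin{equation}\label{EqOdd}
 \varepsilon_{ab}\nabla^bv+nr^2y_a=0,\qquad \Box\chi=(n+2)r^{-2}\chi-Qr^{-4}(v-4Q\chi).
\end{equation}

For $l\geq2$ the first equation gives $\dv(r^{-2}dv)=nr^{-4}(v-4Q\chi)$. Apply Lemma~\ref{LemODE} to $(v,\chi)$, with $\mathsf P=\operatorname{diag}(n^{-1}r^{-2},4)$ and with $\mathsf W$ the matrix of the form $r^{-4}(v-4Q\chi)^2+4(n+2)r^{-2}\chi^2$. We get $v=\chi=0$, and so $y=0$.

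For $l=1$, $v$ is constant. The derivative of $\Phi_b$ in $\bfa$ has $\chi=Q/r$ and, up to gauge, $y=r^{-2}(\mu-1)\,d\tilde t$. So it has $v=6M\neq0$. After subtracting a multiple of it, $v=0$, and then $\chi=0$ by \eqref{EqOdd} and Lemma~\ref{LemODE}. Hence $y=dy_0$ for a function $y_0$, and the perturbation is the gauge solution generated by $y_0$ times the rotation field dual to $\mathsf X$. This completes the proof of Theorem~\ref{ThmMS}.\qed

\section{High frequency analysis}\label{SecHF}

\subsection{Transport of polarizations}

Let $k=\zeta^\sharp$ be the tangent of an affinely parametrized null geodesic of $g_b$. Put $E_\lambda=F_{\kappa\lambda}k^\kappa$ and $(Fa)_\mu=F_\mu{}^\lambda a_\lambda$. The transport equation of geometric optics for \eqref{EqL} is
\begin{equation}\label{EqTransport}
\begin{split}
 \nabla_kh&=-2\bigl(k\otimes Fa+Fa\otimes k+E\otimes a+a\otimes E-(E\cdot a)g\bigr),\\
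 \nabla_ka&=\tfrac12F\bigl(h(k,\cdot)-\tfrac12(\tr h)k,\,\cdot\bigr)+\tfrac12h(E,\cdot).
\end{split}
\end{equation}

\begin{lemma}\label{LemPol}
For $b$ near $b_0$, every solution $w=(h,a)$ of \eqref{EqTransport} along a future null geodesic over $Y$ satisfies $(\rho^2|w|)(t+T)\leq C(1+T)^8(\rho^2|w|)(t)$ for $T\geq0$.
\end{lemma}

\begin{proof}
Since $E\cdot k=0$ and $k\cdot Fa=E\cdot a$, we have
\[
 \nabla_k(k\cdot a)=0,\qquad \nabla_k\tr h=0,\qquad \nabla_k\bigl(h(k,\cdot)\bigr)=-2(k\cdot a)E .
\]
Suppose $k\cdot a$, $\tr h$ and $h(k,\cdot)$ vanish. Then the metric contractions $h\cdot h$ and $a\cdot a$ are non-negative, and $\nabla_k(h\cdot h)=-8h(E,a)=-8\nabla_k(a\cdot a)$. If these contractions vanish too, then $h=k\otimes v+v\otimes k$ with $v\cdot k=0$, and $a=y_1k$. In that case $\nabla_kv=0$ and $\nabla_ky_1=\frac12v\cdot E$.

Consider therefore, in this order, the nine quantities
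\begin{gather*}
 |k\cdot a|,\quad |h(k,k)|,\quad |\tr h|,\quad \bigl(h(k,\cdot)\cdot h(k,\cdot)\bigr)^{1/2},\quad |y_0|\ \text{ where }h(k,\cdot)=y_0k,\\
 (h\cdot h+8\,a\cdot a)^{1/2},\quad (v\cdot v)^{1/2},\quad |y_1|,\quad |y_2|\ \text{ where }h=y_2k\otimes k .
\end{gather*}
Each is a conserved seminorm on the subspace where its predecessors vanish, and if all vanish then $w=0$. Their degrees of homogeneity in $k$ are $d=1,2,0,1,0,0,-1,-1,-2$.

Split this invariant filtration by Euclidean orthogonal complements. With $t$ as parameter, \eqref{EqTransport} becomes block triangular, with bounded coefficients because $\cN$ is compact. For the vector $\rho^2w$, the propagator of a diagonal block from $t_1$ to $t_2\geq t_1$ has norm at most $C(\rho(t_2)/\rho(t_1))^{2-d}$. This is bounded by Lemma~\ref{LemRed}. Now apply Duhamel's formula eight times.
\end{proof}

\subsection{Defect measures}\label{SubsecMeas}

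We work over the interior of $\R\times Y$. A sequence is \emph{bounded in $H^s$ on} an open conic set $O$ if it is so after applying any compactly supported operator of order $0$ microsupported in $O$. We recall three facts.

\begin{itemize}
\item[(a)] \cite{G91} If $U_j$ is bounded in $H^s$ on $O$ and $U_j\to0$ in $H^{s-1}_{\rm loc}$, then a subsequence has a positive matrix-valued measure $\hat\nu$ on $O\cap\{\rho=1\}$ such that $\la\Op(a)U_j,U_j\ra\to\int\tr(a\,d\hat\nu)$, for symbols $a$ of degree $2s$ supported in $O$. We put $\nu=\tr\hat\nu$.
\item[(b)] \cite[\S26.1]{Ho85}, \cite[\S2]{V13} Let $L$ have order $2$ and real scalar principal symbol. Suppose $U_j$ is bounded in $H^{s-1}_{\rm loc}$, and $LU_j$ is bounded in $H^{s-1}$ on $O$. Then $U_j$ is bounded in $H^{s+1}$ on the elliptic part of $O$, and boundedness in $H^s$ propagates along bicharacteristics in $O$. The same holds for a sequence $L_j\to L$ with smoothly convergent symbols.
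\item[(c)] \cite[\S3.6]{T91} If $A$ has order $1$, then $\|[A,\gamma]\|_{L^2\to L^2}\leq C\|\gamma\|_{C^1}$.
\end{itemize}
Complex conjugation exchanges the two halves of the null cone, so we discuss only the future half.

\begin{lemma}\label{LemMeas}
Let $s\geq3$ and $b_j\to b$. In the situation of \textup{(a)}, suppose $L_{b_j}U_j\to0$ in $H^{s-1}$ on $O$. Then $\nu$ lives on the null cone. If $\mathsf S$ is a compact set of future null rays whose past stays in $O$ for time $T$, then
\begin{equation}\label{EqMeas}
 \nu(\mathsf S)\leq C(1+T)^{16}\sup_{\mathsf S}\Bigl(\frac\rho{\rho\circ\Psi_{-T}}\Bigr)^{2s-5}\nu(\Psi_{-T}\mathsf S),
\end{equation}
with $C$ independent of $T$ and $\mathsf S$. If $O\subset O_P$ and the hypothesis holds instead for $\varrho^2L_{b_j}+i\Op(c_*)$, then the right side gains a factor $e^{-cT}$.
\end{lemma}

\begin{proof}
The first claim follows from $L_bU_j\to0$ in $H^{s-2}$. Write $\varrho^2L_b=\varrho^2\Box+B^\mu\pa_\mu$ modulo order zero, where the scalar operator $\Box$ acts on components. Then \eqref{EqTransport} reads $H_pw=-B(\zeta)w$. We use a volume form for which $\varrho^2\Box$ is symmetric.

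Let $A=A^*$ have a Hermitian symbol $a$ of degree $2s-1$. The expression $\Im\la\varrho^2L_bU_j,AU_j\ra$ is the quadratic form of an operator of order $2s$, which depends continuously on $b$. So it tends to $0$, and the symbol calculus gives
\begin{equation}\label{EqInv}
 \int\tr(\mathcal Da\,d\hat\nu)=0,\qquad \mathcal Da=H_pa-aB(\zeta)-B(\zeta)^*a .
\end{equation}
Note that $H_p\la aw,w\ra=\la(\mathcal Da)w,w\ra$ for solutions of \eqref{EqTransport}.

Take $a_0=\chi\rho^{2s-1}\mathrm{Id}$, with $\chi\geq0$ of degree $0$. Let $a_\tau$ be the pullback of this quadratic form by transport for time $\tau$. Then $(H_pt)\pa_\tau a_\tau=\mathcal Da_\tau$, so $\int(H_pt)\tr(a_\tau\,d\hat\nu)$ is independent of $\tau$. Bound $a_T$ by Lemma~\ref{LemPol}, and let $\chi$ decrease to the indicator function of $\mathsf S$. This gives \eqref{EqMeas}. The term $i\Op(c_*)$ replaces $B(\zeta)$ by $B(\zeta)+c_*$, which gives the extra factor.
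\end{proof}

\subsection{Slow growth of high norms}

\begin{prop}\label{PropGrowth}
Fix $b_*$ near $b_0$, $s\geq5$ and $\eta>0$. There are $\delta_1,C>0$ such that, if $|b-b_*|\leq\delta_1$ and $u$ is a smooth solution of \eqref{EqU} on $[t_0,t_1]\times Y$ with $\sup\|\bu\|_4\leq\delta_1$, then
\[
 \|\bu(t)\|_s\leq Ce^{\eta(t-t_0)}\bigl(\|\bu(t_0)\|_s+\sup\|\bu\|_4\bigr),\qquad t_0\leq t\leq t_1 .
\]
\end{prop}

\begin{proof}
It suffices to find $T,\delta_1,C$ such that solutions on $[0,T]$ satisfy
\begin{equation}\label{EqLY}
 \|\bu(T)\|_s\leq e^{\eta T/2}\|\bu(0)\|_s+C\|\bu(0)\|_{s-1}.
\end{equation}
Indeed, by interpolation the right side is at most $e^{\eta T}\|\bu(0)\|_s+C'\|\bu(0)\|_4$, and we can iterate.

Fix $T\geq T_0+2$ and suppose that no $\delta_1,C$ work. Then there are $b_j\to b_*$ and solutions $u_j$ with $\sup\|\bu_j\|_4\to0$, such that $U_j=u_j/\|\bu_j(0)\|_s$ satisfies
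\[
 \|\mathbf U_j(T)\|_s>e^{\eta T/2}+j\|\mathbf U_j(0)\|_{s-1}.
\]
By \eqref{EqEnergy}, $U_j$ is bounded in $H^s$ and tends to $0$ in $H^{s-1}$. Let $\nu$ be a defect measure. Since $u_j\to0$ in $C^2$, Moser's estimates give
\[
 L_{b_j}U_j+\gamma_j^{\mu\nu}\pa_\mu\pa_\nu U_j\to0\ \text{ in }H^{s-1},\qquad \gamma_j\pa^2U_j\to0\ \text{ in }H^{s-2}.
\]

We claim that \eqref{EqInv}, and hence \eqref{EqMeas}, still holds. Realize $a$ by $A=\sum_{|\beta|=s-1}(\pa^\beta)^*A_1\pa^\beta$, with $A_1=A_1^*$ of order $1$. We must show that $\Im\la\varrho^2\gamma_j\pa^2U_j,AU_j\ra\to0$. Absorb $\varrho^2$ into $\gamma_j$. Commuting $\pa^\beta$ with $\gamma_j$ costs, in $L^2$, at most a multiple of
\[
 \|\gamma_j\|_{C^1}\|U_j\|_{H^s}+\|u_j\|_{H^{s-1}}\|U_j\|_{C^2}.
\]
This tends to $0$, since the second product equals $\|U_j\|_{H^{s-1}}\|u_j\|_{C^2}$. With $W=\pa^\beta U_j$, what remains is a multiple of $\la[A_1,\pa_\mu\gamma_j^{\mu\nu}\pa_\nu]W,W\ra$, up to $o(1)$. By (c) it is $O(\|\gamma_j\|_{C^1}\|W\|_{H^1}^2)$. This proves the claim.

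Now \S\ref{SubsecLocal}, \eqref{EqMeas} and Lemma~\ref{LemRed} give, with constants independent of $T$,
\[
 e^{\eta T}\lesssim\nu\bigl([T-T_0-1,T-T_0]\times Y_1\bigr)\lesssim(1+T)^{16}\nu\bigl([1,2]\times Y_1\bigr)\lesssim(1+T)^{16}.
\]
This is false for large $T$.
\end{proof}

\subsection{The estimate for modes}

\begin{prop}\label{PropHE}
Fix $s\geq3$ and $\lambda_0>0$. There are $\alpha_s,C>0$ such that, for $|b-b_0|\leq\alpha_s$, $-\alpha_s\leq\Re\lambda\leq\lambda_0$ and $U=e^{\lambda t}u$ with $u\in C^\infty(Y)$,
\[
 \|U\|_{H^s}\leq C\la\lambda\ra\|L_bU\|_{H^{s-1}}+C\|U\|_{H^{s-1}} ,
\]
where the norms are taken on $[0,1]\times Y$.
\end{prop}

\begin{proof}
Otherwise there are $b_j\to b_0$ and $U_j=e^{\lambda_jt}u_j$, with $\lim\Re\lambda_j\geq0$, such that
\[
 \|U_j\|_{H^s}=1,\qquad \|U_j\|_{H^{s-1}}\to0,\qquad \la\lambda_j\ra\|L_{b_j}U_j\|_{H^{s-1}}\to0 .
\]
Any defect measure of a sequence $e^{\lambda_jt}(\cdots)$ does not decrease under forward translation in $t$. So \eqref{EqMeas} remains true for $\mathsf S\subset\cN$, if $\nu(\mathsf S)$ denotes the mass over $0\leq t\leq1$.

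Let $O_1$ be the future half of phase space with $\Gamma^u$ removed. We first note:

\smallskip
$(*)$ \emph{A measure on $O_1$ which satisfies \eqref{EqMeas} vanishes.}
\smallskip

\noindent Indeed, a compact $\mathsf S\subset\cN\setminus\Gamma^u$ flows into $\cR$ in bounded time and stays there. By Lemma~\ref{LemRed}, $\rho/\rho\circ\Psi_{-T}$ then decays exponentially. Also $\overline\cR$ is a compact subset of $O_1$, so $\nu(\overline\cR)<\infty$. Let $T\to\infty$.

Put $V_j=\pa_tU_j=\lambda_jU_j$. Both $V_j$ and $L_{b_j}V_j$ are bounded in $H^{s-1}_{\rm loc}$.

\emph{Step 1: $V_j$ is bounded in $H^s$ on $O_1$.} Let $B_0$ be of order $0$, microsupported in $O_1$ and elliptic on $[0,1]\times\overline\cR$. By (b) and translation in $t$, it suffices to bound $N_j=\|B_0V_j\|_{H^s}$. Suppose $N_j\to\infty$ along a subsequence. By (b), $V_j/N_j$ is bounded in $H^s$ on $O_1$, and Lemma~\ref{LemMeas} applies to it. Its measure is non-zero by the choice of $N_j$. This contradicts $(*)$.

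\emph{Step 2: $\Op(\varphi_+)U_j$ is bounded in $H^s$ on $O_P$.} Here $\varphi_+$ and $c_*$ are those of $b_j$, cut off outside a slightly larger set and quantized invariantly in $t$. Put $W_j=\Op(\varphi_+/|\sigma|)V_j$. Since $p$ is scalar, \eqref{EqPhi} gives
\[
 [\varrho^2L_{b_j},\Op(\varphi_+/|\sigma|)]=-i\Op(c_*)\Op(\varphi_+/|\sigma|)\quad\text{on }O_P,
\]
modulo order $0$. So $(\varrho^2L_{b_j}+i\Op(c_*))W_j$ is bounded in $H^{s-1}$ on $O_P$.

Repeat Step 1 for $W_j$, with $B_0$ microsupported in $O_P$ and elliptic on the future null rays over $|r-r_P|\leq c_0/2$. Off $\Gamma^u$, the sequence $W_j$ is bounded in $H^s$ by Step 1. By Lemma~\ref{LemGamma}, points of $\Gamma^u\cap O_P$ flow backwards within $O_P$ into the elliptic set of $B_0$. So if $N_j=\|B_0W_j\|_{H^s}\to\infty$, then $W_j/N_j$ has a non-zero measure on $O_P$ which is carried by $\Gamma^u$. The last part of Lemma~\ref{LemMeas} shows that it vanishes. Hence $W_j$ is bounded in $H^s$ on $O_P$. As $\pa_t$ has symbol $i\sigma$, the claim follows.

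\emph{Step 3: conclusion.} Let $\nu$ be a measure of $U_j$. It is non-zero over $Y_1$ by \S\ref{SubsecLocal}, and it is carried by $\Gamma^u$ by $(*)$. Let $\chi\geq0$ be a cutoff in $O_P$ which equals $1$ near the future null rays over $[0,1]\times\{r=r_P\}$. For $0<\tau<1$, let $A_\tau$ have symbol
\[
 a_\tau=\chi\,|\sigma|^{2s}\arctan\bigl(\varphi_-/(\tau|\sigma|)\bigr),
\]
formed with $b=b_0$. Write $\Theta_j=\Op(\varphi_+)$. Then
\[
 \la[\Theta_j,A_\tau]U_j,U_j\ra=\la A_\tau U_j,\Theta_j^*U_j\ra-\la\Theta_jU_j,A_\tau^*U_j\ra .
\]
The operator $\Theta_j^*-\Theta_j$ has order $0$, and $a_\tau$ is bounded uniformly in $\tau$. By Step 2 and (a), the upper limit of the right side in absolute value is bounded independently of $\tau$. Thus $|\int\{\varphi_+,a_\tau\}\,d\nu|\leq C$. On the other hand,
\[
 \{\varphi_+,a_\tau\}=\frac{\chi\,c_*|\sigma|^{2s-1}}{\tau\bigl(1+\varphi_-^2/(\tau\sigma)^2\bigr)}+O(1).
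\]
Hence the part of $\{|\varphi_-/\sigma|\leq\tau\}$ near $r=r_P$ has measure at most $C\tau$. By \eqref{EqMeas} and Lemma~\ref{LemGamma}, every compact $\mathsf S\subset\Gamma^u$ over the interior of $Y$ has $\nu(\mathsf S)\leq C(1+T)^{16}e^{-cT}$ for all large $T$. So $\nu=0$, a contradiction.
\end{proof}

\section{Linear decay}\label{SecLin}

Write $L_bu=0$ as $\pa_t\bu=\cA_b\bu$, and put $\cA_0=\cA_{b_0}$. By \S\ref{SubsecLocal}, $\cA_b$ generates a semigroup on each $\cH^s$, with the smooth data as a core. Equation \eqref{EqU} becomes
\begin{equation}\label{EqEvol}
 \pa_t\bu=\cA_b\bu+\cQ(\bu),\qquad \|\cQ(\bu)\|_{11}\leq C\|\bu\|_4\|\bu\|_{12},
\end{equation}
where the bound is Moser's estimate for small $\|\bu\|_4$.

\begin{prop}\label{PropLin}
There is a real projection $\Pi$ on $\cH^3$ which commutes with $\cA_0$ and has finite-dimensional range $\cE\subset C^\infty$. The elements of $\cE$ generate exactly the non-decaying solutions of $L_{b_0}u=0$. Moreover there are $\alpha,\Lambda_1,C>0$ such that, for $b$ near $b_0$ and $t\geq0$,
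\begin{equation}\label{EqDecay}
 \|e^{t(\cA_b-\Lambda_1\Pi)}\bv\|_4\leq Ce^{-2\alpha t}\|\bv\|_{11}.
\end{equation}
\end{prop}

\begin{proof}
If $(\cA_b-\lambda)\bu=\mathbf f$ and $U=e^{\lambda t}u$, then $\|L_bU\|_{H^{s-1}}\leq C\la\lambda\ra^s\|\mathbf f\|_s$ for bounded $\Re\lambda$. Also $\la\lambda\ra\|U\|_{H^{s-1}}\leq C\|U\|_{H^s}$. So for $s\geq3$ and $\Re\lambda\geq-\alpha_s$, Proposition~\ref{PropHE} gives
\begin{align}
 \|\bu\|_s&\leq C\|(\cA_b-\lambda)\bu\|_s+C\|\bu\|_{s-1}&&\text{for bounded }\lambda,\label{EqLow}\\
 \|\bu\|_s&\leq C|\lambda|^{s+1}\|(\cA_b-\lambda)\bu\|_s&&\text{for large }|\lambda|.\label{EqHigh}
\end{align}
For large $\Re\lambda$, where $\cA_b-\lambda$ is invertible, these are the usual semigroup bounds.

Thus $\cA_b-\lambda$ is semi-Fredholm in $\Re\lambda>-\alpha_s$. Its index is $0$, and its inverse is meromorphic with poles of finite rank \cite[\S IV.5]{K66}. By \eqref{EqHigh} there are finitely many poles. Let $\Pi$ be the Riesz projection of $\cA_0$ for the poles in $\Re\lambda\geq0$. The resolvents for different $s$ agree for large $\Re\lambda$, hence wherever both are defined. So $\Pi$ preserves every $\cH^s$, and by density its finite-dimensional range is smooth.

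Choose $2\alpha<\min(\alpha_3,\alpha_4)$ so that $\cA_0$ has no poles in $-2\alpha\leq\Re\lambda<0$. Choose $\Lambda_1$ so large that $\tilde\cA_0$ has no spectrum in $\Re\lambda\geq-2\alpha$, on $\cH^3$ or $\cH^4$, where $\tilde\cA_b=\cA_b-\Lambda_1\Pi$. We claim that in this half-plane
\[
 \|(\tilde\cA_b-\lambda)^{-1}\|_{\cH^4\to\cH^4}\leq C\la\lambda\ra^5 .
\]
For large $|\lambda|$, expand $(\cA_b-\lambda)^{-1}\Pi$ to sixth order in $\lambda^{-1}$. By \eqref{EqHigh} it is $O(|\lambda|^{-1})$, so a Neumann series gives the claim. For bounded $\lambda$, combine \eqref{EqLow} for $s=4$ with
\[
 \|\bu\|_3\lesssim\|(\tilde\cA_0-\lambda)\bu\|_3\lesssim\|(\tilde\cA_b-\lambda)\bu\|_3+|b-b_0|\,\|\bu\|_4 .
\]
This gives $\|\bu\|_4\lesssim\|(\tilde\cA_b-\lambda)\bu\|_4$ for $b$ near $b_0$. The resolvent set is therefore open and closed in the half-plane, and the claim follows.

Finally, for large real $\lambda_1$,
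\[
 e^{t\tilde\cA_b}\bv=\frac1{2\pi i}\int_{\Re\lambda=\lambda_1-1}\frac{e^{\lambda t}}{(\lambda_1-\lambda)^7}(\lambda-\tilde\cA_b)^{-1}(\lambda_1-\tilde\cA_b)^7\bv\,d\lambda .
\]
Moving the contour to $\Re\lambda=-2\alpha$ gives \eqref{EqDecay}.
\end{proof}

From now on $\cE$ denotes the real part of the range. We identify each of its elements with the solution that has these data at $t=1$. The eigenvalues of $\cA_0|_\cE$ have $\Re\lambda\geq0$, so we can choose a Euclidean norm on $\cE$ with
\begin{equation}\label{EqNorm}
 \la\cA_0\bv,\bv\ra\geq-\tfrac\alpha2|\bv|^2 .
\end{equation}

Let $\mathsf C\bu$ be the Cauchy data of $\Ups'u$, with $\pa_t^2u$ computed from $L_{b_0}u=0$. The map $\mathsf C\colon\cH^4\to L^2\times L^2$ is bounded. Put $\cK=\cE\cap\ker\mathsf C$. Since $\cE$ is finite-dimensional,
\begin{equation}\label{EqDist}
 \operatorname{dist}(\bv,\cK)\leq C\|\mathsf C\bv\|,\qquad \bv\in\cE .
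\end{equation}
By \S\ref{SecGauge} and analyticity in $t$, each $\bp\in\cK$ satisfies $\Ups'\bp=0$ and the linearization of \eqref{EqEM} for all $t$. The space $\cK$ is finite-dimensional and $O(3)$-invariant, so it involves finitely many harmonics. Applying Theorem~\ref{ThmMS} to a basis, we obtain $b'_\bp,X_\bp,\psi_\bp$, linear in $\bp\in\cK$, with
\begin{equation}\label{EqK}
 \bp=\Phi'(b'_\bp)+\cG(X_\bp,\psi_\bp).
\end{equation}

\section{Non-linear stability}\label{SecNL}

We now prove Theorem~\ref{ThmMain}; we may assume $\delta>0$. Let $c_1>0$ be a small constant, and put
\[
 \eps=\delta/c_1,\qquad \eps'=\delta+\eps^2=(c_1+\eps)\eps .
\]
Implicit constants below do not depend on $c_1$ or $\eps$. By choosing first $c_1$ and then $\delta_0$, we make $\eps$ and $\eps'/\eps$ as small as we need.

\subsection{A finite-dimensional family of gauges}

Fix a smooth $\chi(t)$ which is $0$ for $t\leq\frac13$ and $1$ for $t\geq\frac23$. For $\bp\in\cK$ with $|\bp|\leq2\eps$, define
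\begin{gather*}
 b=b_0-b'_\bp,\qquad \bar\Phi=(1-\chi)\Phi_0+\chi\Phi_b,\\
 u_\bp=\chi\Phi'(b'_\bp)+\cG(\chi X_\bp,\chi\psi_\bp),\qquad \theta=\Ups'u_\bp .
\end{gather*}
By \eqref{EqK}, $u_\bp=\bp$ for $t\geq\frac23$, so $\theta$ is supported in $\frac13\leq t\leq\frac23$. Let $\Phi=\bar\Phi+u$ be the solution of \eqref{EqFixed} with the Cauchy data of Lemma~\ref{LemData}. For every $\bp$, it solves the Einstein--Maxwell equations with the given data as long as it exists. For $t\geq1$, $u$ solves \eqref{EqEvol}.

To first order in $\bp$, the pair $\bar\Phi+u_\bp$ equals $\Phi_0+\cG(\chi X_\bp,\chi\psi_\bp)$, and $\Ups(\bar\Phi+u_\bp;\bar\Phi)$ equals $\theta$. So $\bar\Phi+u_\bp$ solves \eqref{EqFixed} on $[0,1]\times Y$ up to an error which is $O(\eps^2)$ in $C^\infty$. By energy estimates for the difference, $\Phi$ exists up to $t=1$, and
\begin{equation}\label{EqStart}
 \|\bu(1)-\bp\|_{13}\lesssim\eps'.
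\end{equation}

Put $\bv=\Pi\bu$, $\bu^-=\bu-\bv$ and $\mathsf e(t)=e^{-\alpha(t-1)}$. Let $T(\bp)\in[1,\infty]$ be the supremum of all $T\geq1$ such that the solution exists on $[0,T]$ and $|\bv(t)|<\eps\,\mathsf e(t)$ for $1\leq t<T$.

\subsection{A priori estimates}

\begin{lemma}\label{LemApriori}
For finite $t\in[1,T(\bp)]$, the solution exists beyond $t$, and
\[
 \|\bu^-(t)\|_4+|\pa_t\bv-\cA_0\bv|+\operatorname{dist}(\bv(t),\cK)\lesssim\eps'\mathsf e(t).
\]
\end{lemma}

\begin{proof}
Assume as a bootstrap hypothesis that $\|\bu^-\|_4\leq\eps\,\mathsf e$ on $[1,t]$. By \eqref{EqStart} this holds strictly at time $1$. It implies $\|\bu\|_4\lesssim\eps\,\mathsf e$. Proposition~\ref{PropGrowth}, with $b_*=b_0$ and $\eta=\alpha/8$, gives $\|\bu\|_{13}\lesssim\eps\,\mathsf e^{-1/8}$. Hence
\[
 \|\bu\|_{12}\lesssim\|\bu\|_4^{1/9}\|\bu\|_{13}^{8/9}\lesssim\eps,\qquad \|\cQ(\bu)\|_{11}\lesssim\eps^2\mathsf e .
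\]
Write $\mathcal B=\cA_b-\cA_0$, which is $O(\eps)$ as a map $\cH^{s+1}\to\cH^s$. Since $\Pi\bu^-=0$,
\begin{align*}
 \pa_t\bv&=\cA_0\bv+\Pi\mathcal B\bu+\Pi\cQ,\\
 \pa_t\bu^-&=(\cA_b-\Lambda_1\Pi)\bu^-+\mathcal B\bv-\Pi\mathcal B\bu+(1-\Pi)\cQ .
\end{align*}
Because $\Pi$ maps $\cH^3$ to smooth data, every term after the first on each right side is $O(\eps^2\mathsf e)$ in $\cH^{11}$. Duhamel's formula, \eqref{EqDecay} and \eqref{EqStart} give $\|\bu^-\|_4\lesssim\eps'\mathsf e$. This improves the hypothesis. It also keeps $\|\bu\|_4$ small, so the solution continues.

For $t\geq1$ we have $\Ups(\Phi_b+u;\Phi_b)=0$ identically. Compare this equation and its time derivative with their linearizations at $\Phi_0$, eliminating $\pa_t^2u$ by \eqref{EqU}. This gives
\[
 \|\mathsf C\bu\|\lesssim(|b-b_0|+\|\bu\|_4)\|\bu\|_4\lesssim\eps^2\mathsf e .
\]
So $\|\mathsf C\bv\|\leq\|\mathsf C\bu\|+\|\mathsf C\bu^-\|\lesssim\eps'\mathsf e$, and \eqref{EqDist} bounds the distance to $\cK$.
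\end{proof}

\subsection{Shooting}

We claim that $T(\bp)=\infty$ for some $\bp$. Suppose not. At $t=T(\bp)$ we then have $|\bv|\geq\eps\,\mathsf e$, with equality unless $T(\bp)=1$. When equality holds, \eqref{EqNorm} and Lemma~\ref{LemApriori} give
\[
 \frac d{dt}\log\frac{|\bv|}{\mathsf e}\geq\frac\alpha2-C\frac{\eps'}\eps>0 .
\]
The exit is thus transversal. Together with continuous dependence on $\bp$ over finite times, this shows that $T(\bp)$ is continuous.

Let $\pi\colon\cE\to\cK$ be the orthogonal projection, and consider the continuous map
\[
 \{\bp\in\cK\colon|\bp|\leq2\eps\}\to\cK,\qquad \bp\mapsto\pi\bv(T(\bp)).
\]
It has no zero, because at the exit time $|\bv|\geq\eps\,\mathsf e$ while $\operatorname{dist}(\bv,\cK)\lesssim\eps'\mathsf e$. On the sphere $|\bp|=2\eps$, \eqref{EqStart} shows that $T(\bp)=1$ and that the map equals $\bp+O(\eps')$. Its degree there is $1$, so it must have a zero in the ball. This contradiction proves the claim.

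\subsection{End of the proof}

Fix $\bp$ with $T(\bp)=\infty$. The solution is global and smooth, $|b-b_0|\lesssim\eps=\delta/c_1$, and $\|\bu(t)\|_4\lesssim\eps\,\mathsf e(t)$.

Given $s\geq5$ and $\eta>0$, apply Proposition~\ref{PropGrowth} with $b_*=b$, starting at a time after which $\|\bu\|_4\leq\delta_1$. This gives $\|\bu(t)\|_s\leq C_{s,\eta}e^{\eta t}$. Interpolating with the decay in $\cH^4$, we obtain $\|\bu(t)\|_s\leq C_se^{-\alpha t/2}$ for every $s$. Higher time derivatives are estimated from \eqref{EqU}. Since $\Phi=\Phi_b+u$ for $t\geq1$, Sobolev embedding gives the stated decay of $g-g_b$ and $A-A_b$.

The gauge is $\Ups(\Phi;\bar\Phi)=\theta$, with $\theta$ in the finite-dimensional space $\{\Ups'u_\bp\colon\bp\in\cK\}$. Undoing the duality rotations of \S\ref{SecGauge} completes the proof of Theorem~\ref{ThmMain}.\qed

\end{document}
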